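\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\grp}{\mathrm{grp}}
\newcommand{\sgrp}{\mathrm{sgrp}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{A short proof that Moore's $L$-space generates an $L$-semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Repov\v{s} and Zdomskyy proved that the semigroup generated by Moore's
$L$-space is itself an $L$-space. We give a short proof of this theorem
from the definitions, including a new elementary proof of the
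oscillation theorem on which it rests. We also recover their
Lindel\"of group.
\end{abstract}

\section{Introduction}

This note\footnotetext{\emph{Keywords and phrases.} $L$-space,
$L$-semigroup, Lindel\"of group, lower trace, oscillation.

\emph{2020 MSC.} Primary: 54D20. Secondary: 03E02, 22A20, 54H11.}
concerns a theorem that grew out of Arhangel'ski\u\i's question whether
the square of a Lindel\"of group must be Lindel\"of. An \emph{$L$-space}
is a regular space that is hereditarily Lindel\"of but not separable.
Moore \cite{Mo} found such a space $\LL$ in ZFC, inside the power
$\TT^{\w_1}$ of the circle group. Repov\v{s} and Zdomskyy
\cite[Theorem~2.2]{RZ} showed that $\LL$, as well as each of its
versions $\LL_X$ with $X\subset\w_1$ uncountable, generates a semigroup
which is an $L$-space. From this they obtained a Lindel\"of group.

Their proof has two layers. The first is Moore's oscillation theorem,
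which they quote. Moore proves it by fixing the height $\delta$ of a
countable elementary submodel and repeatedly replacing two tuples above
$\delta$ by reflected copies, each time lengthening a lower trace while
preserving what was arranged before. The second layer is topological.
It passes through a coloring property involving two partitions, a
theorem excluding continuous injections into the spaces $\LL_Y$, and a
reduction to discrete subspaces.

In Section~\ref{semigroups} we simplify both layers. The topological one
becomes a single direct application of Kronecker's theorem. For the
oscillation theorem we \emph{move $\delta$ down} through a stationary
set. The lower traces then grow by themselves, one block at each step,
and no tuple ever has to be replaced. The tuples with consecutive
oscillation numbers are those attached to every second point of the
descent. No elementary submodels are needed: the only results quoted are
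the $\Delta$-system lemma, the pressing down lemma and Kronecker's
theorem. In Section~\ref{group} we deduce, following \cite{RZ}, that the
group constructed there is Lindel\"of.

Several of the ideas are borrowed. The alternation of blocks on which two
functions agree with blocks on which one dominates is Moore's, and
Lemma~\ref{club} is a one-sided form of the extension lemma in
\cite[Section~4]{Mo}. Routing a walk through prescribed ordinals is a
basic device of Todor\v{c}evi\'c \cite{To}. A descent through derived
sets produces oscillations in Baumgartner's coloring of the rationals,
see \cite[Section~2]{FV}. Both \cite{To} and \cite{FV} contain accounts
of Moore's construction. The direct passage from oscillations to an
$L$-space is folklore \cite{Ri}, and Proposition~\ref{products} runs this
kind of argument for products of generators. What seems to be new is the
proof of the oscillation theorem by descent. Arhangel'ski\u\i's question
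has since been answered negatively by Peng and Wu \cite{PW}, who
constructed a different group which is an $L$-space; see also \cite{PW2}.

Finite sets of ordinals are identified with their increasing
enumerations, and $a<b$ says that all elements of $a$ are below all
elements of $b$. We use the standard fact that a space fails to be
hereditarily Lindel\"of exactly when it contains a \emph{right-separated}
sequence, that is, points $y_\xi$, $\xi<\w_1$, with neighborhoods $U_\xi$
such that $y_\eta\notin U_\xi$ whenever $\xi<\eta$.

\section{Cancellative $L$-semigroups}\label{semigroups}

Moore's function $\osc$ assigns a natural number to each pair
$\alpha<\beta<\w_1$. The main theorem uses it only through the following
statement, which is \cite[Theorem~4.3]{Mo}. We recall the definition of
$\osc$ and prove the statement in the second half of this section.

\begin{theorem}\label{osc}
Let $k,l,n\geq 1$, and let each of $\A\subset[\w_1]^k$ and
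$\B\subset[\w_1]^l$ be uncountable and consist of pairwise disjoint sets.
Then there are $a\in\A$ and $b_1,\ldots,b_n\in\B$ above $a$ such that,
for all $\alpha\in a$ and $j<l$, the number $\osc(\alpha,b_m(j))-m$ does
not depend on $m$.
\end{theorem}

We write $\TT$ multiplicatively. Fix points $z_\alpha\in\TT$,
$\alpha<\w_1$, which are \emph{rationally independent}: a finite product
of their integer powers equals $1$ only if all the exponents vanish.
Define $w_\beta\in\TT^{\w_1}$ by
$$
w_\beta(\alpha)=
\begin{cases}
z_\alpha^{\osc(\alpha,\beta)+1} & \text{if }\alpha<\beta,\\
1 & \text{if }\alpha\geq\beta,
\end{cases}
$$
and put $\LL_X=\{w_\beta|X:\beta\in X\}$ and $\LL=\LL_{\w_1}$. The
semigroup and the group generated by a set $A$ are written $\sgrp(A)$ and
$\grp(A)$.

\begin{theorem}[Repov\v{s}--Zdomskyy]\label{main}
If $X\subset\w_1$ is uncountable, then the cancellative semigroup
$\sgrp(\LL_X)\subset\TT^X$ is an $L$-space.
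\end{theorem}

We need Kronecker's theorem in its usual form.

\begin{theorem}\label{kro}
If the coordinates of $\zeta\in\TT^k$ are rationally independent, then
$\{\zeta^m:m\geq1\}$ is dense in $\TT^k$.
\end{theorem}

When integers $(n_j)_{j<l}$ have been fixed, we write
$y_b=\prod_{j<l}w_{b(j)}^{n_j}$ for $b\in[\w_1]^l$. The next statement
appears as \cite[Corollary~2.6]{RZ}. Here it is the starting point.

\begin{proposition}\label{products}
If $N=\sum_{j<l}n_j\neq0$ and $\B\subset[\w_1]^l$ consists of pairwise
disjoint sets, then $\{y_b:b\in\B\}$ is hereditarily Lindel\"of.
\end{proposition}

\begin{proof}
Suppose that $(y_{b^\xi})_{\xi<\w_1}$, where $b^\xi\in\B$, is
right-separated by basic open sets $U_\xi$ built from a countable base of
$\TT$. By the $\Delta$-system lemma we may pass to a subsequence for
which
$$U_\xi=U\cap\{y:y|a^\xi\in V\},$$
where $U$ and the nonempty open set $V\subset\TT^k$ are fixed,
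$a^\xi\in[\w_1]^k$, and $a^\xi\cup b^\xi<a^\eta\cup b^\eta$ for
$\xi<\eta$. Here $k\geq1$, as the $U_\xi$ are distinct. Put
$\zeta_\xi=(z_\alpha^N)_{\alpha\in a^\xi}$. By Theorem~\ref{kro} the open
sets $\zeta_\xi^{-m}V$, $m\geq1$, cover $\TT^k$. By compactness the first
$n$ of them suffice, and we may assume that $n$ is the same for all $\xi$.

Apply Theorem~\ref{osc} to $\{a^\xi:\xi\text{ even}\}$ and
$\{b^\eta:\eta\text{ odd}\}$, obtaining $a^\xi$ and $b_1,\ldots,b_n$. Its
conclusion gives a point $t\in\TT^k$ with
$$y_{b_m}|a^\xi=t\,\zeta_\xi^{m}\qquad(1\leq m\leq n).$$
For some $m$ this point lies in $V$. Write $b_m=b^\eta$. Since
$y_{b^\eta}\in U_\eta\subset U$, we have $y_{b^\eta}\in U_\xi$. But
$\eta\neq\xi$ and $a^\xi<b^\eta$, so $\xi<\eta$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
Suppose that $\sgrp(\LL)$ contains a right-separated sequence. Write each
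term as a product of positive powers of distinct generators, and apply
the $\Delta$-system lemma to the sets of their indices. An uncountable
subsequence then has the form $x\,y_{b^\xi}$, with $x$ and the positive
exponents $(n_j)_{j<l}$ fixed and the $b^\xi$ pairwise disjoint. Its terms
are distinct, so $l\geq1$ and $\sum n_j>0$. Translating by $x^{-1}$, we
contradict Proposition~\ref{products}. Thus $\sgrp(\LL)$ is hereditarily
Lindel\"of, and so is $\sgrp(\LL_X)$, which is a continuous image of one
of its subspaces.

If $H\subset\sgrp(\LL_X)$ is countable, then for large enough
$\alpha\in X$ all members of $H$ equal $1$ at $\alpha$. As
$w_\beta(\alpha)\neq1$ for $\beta\in X$ above $\alpha$, the set $H$ is not
dense. \hfill$\Box$
\medskip

We turn to Theorem~\ref{osc}, starting with the definitions from
\cite{Mo}. For $0<\beta<\w_1$ fix a cofinal set $C_\beta\subset\beta$
which contains $0$ and has finite intersection with each $\alpha<\beta$.
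For $0<\alpha<\beta$, the \emph{walk}
$\beta=\beta_0>\cdots>\beta_q=\alpha$ is given by
$\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$, and its \emph{lower trace}
is the nonempty finite set
$$L(\alpha,\beta)=\Big\{\max\bigcup_{j\leq i}(C_{\beta_j}\cap\alpha):
i<q\Big\}\subset\alpha .$$
Put $L(0,\beta)=L(\beta,\beta)=\emptyset$. Fix also finite-to-one
functions $e_\beta:\beta\to\w$, $\beta<\w_1$, which are \emph{coherent}:
any two differ at only finitely many points of their common domain.

It is convenient to label the trace. Let $\lambda(\alpha,\beta)$ be the
list of pairs $(\xi,e_\beta(\xi))$, $\xi\in L(\alpha,\beta)$, in
increasing order of $\xi$. The \emph{$\alpha$-word} of a list of pairs is
obtained by replacing each pair $(\xi,t)$ with the sign $-$, $0$ or $+$
of $e_\alpha(\xi)-t$. A \emph{rise} is an occurrence of $0{+}$ or
${-}{+}$ as consecutive letters. Now $\osc(\alpha,\beta)$ is the number
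of rises in the $\alpha$-word of $\lambda(\alpha,\beta)$. (The formula in
\cite{RZ} counts only $0{+}$. Our proofs hold verbatim for either
convention.)

The first lemma collects the standard properties of walks that we need,
cf.\ \cite[Section~2]{Mo}. The symbol $\cat$ denotes concatenation.

\begin{lemma}\label{split}
Let $\gamma<\delta\leq\beta<\w_1$, with $\delta$ a limit ordinal. For all
large enough $\alpha<\delta$ we have
$L(\alpha,\delta)\subset(\gamma,\delta)$ and
\begin{equation}\label{concat}
\lambda(\alpha,\beta)=\lambda(\delta,\beta)\cat\lambda(\alpha,\delta).
\end{equation}
\end{lemma}

\begin{proof}
Increase $\gamma$ so that $L(\delta,\beta)\subset\gamma$ and
$e_\beta=e_\delta$ on $(\gamma,\delta)$. For large $\alpha<\delta$ we have
$\min L(\alpha,\delta)=\max(C_\delta\cap\alpha)>\gamma$. Every
$\beta_i>\delta$ on the walk from $\beta$ to $\delta$ has
$C_{\beta_i}\cap\delta\subset\gamma$. So the walk from $\beta$ to such an
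$\alpha$ first follows the walk to $\delta$, contributing
$L(\delta,\beta)$ to the trace, and then continues from $\delta$,
contributing $L(\alpha,\delta)$. On the latter set $e_\beta=e_\delta$.
\end{proof}

Let $\A$ be as in Theorem~\ref{osc}. By disjointness, all but countably
many of its members lie above any given countable ordinal. A
\emph{condition} is a finite set $p$ of triples $(\xi,R,t)$ with
$\xi<\w_1$, $R\in\{=,>\}$ and $t\in\w$. Put
$$\A_p=\{a\in\A:\ \xi<\alpha\text{ and }e_\alpha(\xi)\mathrel{R}t
\text{ for all }\alpha\in a\text{ and }(\xi,R,t)\in p\}.$$
Call $p$ \emph{large} if $\A_p$ is uncountable, and \emph{below $\delta$}
if $\xi<\delta$ for all $(\xi,R,t)\in p$.

\begin{lemma}\label{club}
There is a club $D\subset\w_1$ of limit ordinals such that for every
$\delta\in D$ and every large $p$ below $\delta$:
\begin{itemize}
\item[$(i)$] for each $\gamma<\delta$, some member of $\A_p$ is contained
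in $(\gamma,\delta)$;
\item[$(ii)$] for each $R\in\{=,>\}$ there is $\gamma<\delta$ such that
$p\cup\{(\xi,R,e_\delta(\xi)):\xi\in F\}$ is large for all finite
$F\subset(\gamma,\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $E_t(a)=\bigcup_{\alpha\in a}e_\alpha^{-1}\{0,\ldots,t\}$ are
finite. Given a large $p$, choose for each $t\in\w$ an uncountable
$\A_{p,t}\subset\A_p$ such that $(E_t(a))_{a\in\A_{p,t}}$ is a
$\Delta$-system, and let $\gamma_p<\w_1$ bound all the roots. For each
$\gamma<\w_1$ choose also $a_{p,\gamma}\in\A_p$ above $\gamma$. Let $D$
consist of the limit ordinals $\delta$ such that $\gamma_p<\delta$ and
$a_{p,\gamma}\subset\delta$ for all large $p$ below $\delta$ and all
$\gamma<\delta$. This is a club, since conditions are finite and only
countably many are below a given ordinal. Clearly $(i)$ holds.

If $R$ is $>$, take $\gamma=\gamma_p$. Given $F$, let $t$ bound
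$e_\delta$ on $F$. Each point of $F$ belongs to $E_t(a)$ for at most one
$a\in\A_{p,t}$, and all the other $a\in\A_{p,t}$ above $\delta$ satisfy
the extended condition.

If $R$ is $=$, coherence gives for each $a\in\A_p$ above $\delta$ some
$\gamma<\delta$ with $e_\alpha=e_\delta$ on $(\gamma,\delta)$ for all
$\alpha\in a$. One $\gamma$ serves uncountably many $a$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{osc}.}
For each $\delta\in D$ pick $b^\delta\in\B$ above $\delta$. The lists
$\lambda(\delta,b^\delta(j))$, $j<l$, are finite sequences in
$\delta\times\w$. By the pressing down lemma they take constant values
$\sigma_j$ on a stationary set $S_0\subset D$. The sets
$$S_{r+1}=\{\delta\in S_r:\sup(S_r\cap\delta)=\delta\}\qquad(r\in\w)$$
are stationary as well.

We choose ordinals $\delta_{2n}>\cdots>\delta_0$ and large conditions
$p_{2n}\subset\cdots\subset p_0$, with $\delta_r\in S_r$ and $p_r$ below
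$\delta_r$. Start with any $\delta_{2n}\in S_{2n}$ and $p_{2n}=\emptyset$.
Write $B_r=b^{\delta_r}\cup\cdots\cup b^{\delta_{2n}}$. At stage $r\geq1$,
let $R$ be $=$ if $r$ is even and $>$ if $r$ is odd, and let $\gamma$ be
given by Lemma~\ref{club}$(ii)$ for $\delta_r$, $p_r$ and $R$. By
Lemma~\ref{split} we can take $\delta_{r-1}\in S_{r-1}\cap\delta_r$ so
large that $p_r$ is below $\delta_{r-1}$, that
$L(\delta_{r-1},\delta_r)\subset(\gamma,\delta_r)$, and that
\begin{equation}\label{step}
\lambda(\delta_{r-1},\beta)=
\lambda(\delta_r,\beta)\cat\lambda(\delta_{r-1},\delta_r)
\qquad(\beta\in B_r).
\end{equation}
Then $p_{r-1}=p_r\cup\{(\xi,R,e_{\delta_r}(\xi)):
\xi\in L(\delta_{r-1},\delta_r)\}$ is large and below $\delta_{r-1}$. At
the end, Lemmas~\ref{club}$(i)$ and~\ref{split} give $a\in\A_{p_0}$ with
$a\subset\delta_0$ and
\begin{equation}\label{last}
\lambda(\alpha,\beta)=\lambda(\delta_0,\beta)\cat\lambda(\alpha,\delta_0)
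\qquad(\alpha\in a,\ \beta\in B_0).
\end{equation}

Put $b_m=b^{\delta_{2m}}$ for $1\leq m\leq n$, so that $a<b_m$. Fix
$\alpha\in a$ and $j<l$. By (\ref{step}) and (\ref{last}),
$$\lambda(\alpha,b_m(j))=\sigma_j\cat
\lambda(\delta_{2m-1},\delta_{2m})\cat\cdots\cat
\lambda(\delta_0,\delta_1)\cat\lambda(\alpha,\delta_0).$$
Since $a\in\A_{p_0}$, the $\alpha$-word of
$\lambda(\delta_{r-1},\delta_r)$ is a nonempty block of zeros for even
$r$, and of pluses for odd $r$. Hence the $\alpha$-word of
$\lambda(\alpha,b_m(j))$ is
$$u\ \underbrace{(0\cdots0\ {+}\cdots{+})\ \cdots\
(0\cdots0\ {+}\cdots{+})}_{m\text{ pairs of blocks}}\ v,$$
where $u$ and $v$, the $\alpha$-words of $\sigma_j$ and
$\lambda(\alpha,\delta_0)$, do not depend on $m$. No rise ends with $0$ or
begins with $+$. Therefore $\osc(\alpha,b_m(j))$ equals $m$ plus the
numbers of rises in $u$ and in $v$. \hfill$\Box$

\section{The Lindel\"of group}\label{group}

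Let $K$ be the set of all points $(z_\alpha^{q_\alpha})_{\alpha<\w_1}$
with $(q_\alpha)_{\alpha<\w_1}$ a bounded family of integers. It is a
subgroup of $\TT^{\w_1}$. It is $\sigma$-compact, being a countable union
of products of finite sets. For completeness we derive
\cite[Example~3.1]{RZ}, keeping the case distinction used there.

\begin{example}\label{lind}
The group $\grp(\LL_X)\cdot\pr_XK$ is Lindel\"of for each uncountable
$X\subset\w_1$.
\end{example}

One more consequence of (\ref{concat}) is needed, cf.\
\cite[Lemma~3.2]{RZ}.

\begin{lemma}\label{bounded}
If $\beta\leq\beta'<\w_1$, then $\osc(\alpha,\beta')-\osc(\alpha,\beta)$
is a bounded function of $\alpha<\beta$.
\end{lemma}

\begin{proof}
Otherwise it is unbounded along an increasing $\w$-sequence, with
supremum $\delta\leq\beta$. But (\ref{concat}) gives
$0\leq\osc(\alpha,\beta)-\osc(\alpha,\delta)\leq|L(\delta,\beta)|$ for all
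large $\alpha<\delta$, and likewise for $\beta'$.
\end{proof}

\noindent\textit{Proof of Example~\ref{lind}.}
The group is the projection of $G=\grp(\{w_\beta:\beta\in X\})\cdot K$, so
it suffices to treat $G$. Suppose that $G$ is not Lindel\"of. Having
weight at most $\w_1$, it then has an increasing open cover
$(U_\xi)_{\xi<\w_1}$ with points $g_\xi\in G\setminus U_\xi$. By the
$\Delta$-system lemma we may pass to a subsequence for which
$g_\xi\in x\,y_{b^\xi}K$, where $x\in G$ and the integers $(n_j)_{j<l}$
are fixed and the sets $b^\xi\in[X]^l$ are pairwise disjoint.

It is enough to find a Lindel\"of $Y\subset G$ such that $YK$ contains all
the $y_{b^\xi}$. For then $xYK$ is Lindel\"of, as a continuous image of
$Y\times K$ with $K$ $\sigma$-compact. So it lies in some $U_\xi$,
although it contains $g_\xi$.

If $l=0$, take $Y=\{1\}$. If $\sum n_j\neq0$, take
$Y=\{y_{b^\xi}:\xi<\w_1\}$ and use Proposition~\ref{products}. In the
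remaining case $l\geq1$ and $\sum n_j=0$, so for $\alpha<b^\xi(0)$ the
coordinate $y_{b^\xi}(\alpha)$ is $z_\alpha$ raised to the power
$$\sum_{j<l}n_j\big(\osc(\alpha,b^\xi(j))-\osc(\alpha,b^\xi(0))\big).$$
By Lemma~\ref{bounded} this exponent is bounded in $\alpha$. Hence
$y_{b^\xi}\in y'_\xi K$, where $y'_\xi$ is $y_{b^\xi}$ with the
coordinates below $b^\xi(0)$ reset to $1$. In particular $y'_\xi\in G$.
Each neighborhood of $1$ contains all but countably many $y'_\xi$, so
$Y=\{1\}\cup\{y'_\xi:\xi<\w_1\}$ is Lindel\"of. \hfill$\Box$

\end{document}
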